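\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\field}{\mathbb{F}}

\title{The exponents of the local rainbow problem for $K_4$ and $K_5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that every vertex of $K_n$ is given its own edge-coloring of $K_n$. For a graph $H$, let $g(n,H)$ be the fewest colors with which this can be done so that each copy of $H$ is rainbow in the coloring of one of its own vertices. Alon and Ben-Eliezer posed the problem of estimating this function in 2011, and their probabilistic argument has remained the best upper bound for cliques on four or more vertices.

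In this paper, we determine the exponent of $g(n,H)$ for the first two of these cliques. We give explicit colorings which show that $g(n,K_4)=\Theta(n^{1/3})$ and $g(n,K_5)=n^{1/2+o(1)}$, where the previous upper bounds were $O(n^{1/2})$ and $O(n^{3/5})$. We also find the order of $g(n,H)$ for the four-cycle and for the stars with four and five edges. In particular, the exponent is now known for every graph on four vertices.
\end{abstract}

\section{Introduction}

Let $H$ be a graph, and suppose that for each vertex $v$ of $K_n$ we have a coloring $f_v$ of the edges of $K_n$. We say that this collection is \emph{$(n,H)$-local} if every copy of $H$ in $K_n$ has a vertex $v$ for which $f_v$ gives distinct colors to all edges of the copy. Let $g(n,H)$ denote the least $k$ for which there is an $(n,H)$-local collection in which each $f_v$ uses at most $k$ colors.

This function was introduced by Alon and Ben-Eliezer \cite{AB} in their work on a coloring problem of Karchmer and Wigderson, which comes from circuit complexity \cite{Wig}. They asked for its growth when $H$ is fixed and $n\to\infty$. They characterized the graphs for which it is bounded, and they used the Lov\'asz Local Lemma to show that
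\begin{equation}\label{LLL}
g(n,H)=O\left(n^{1-\frac{2}{r}}\right)
\end{equation}
whenever $H$ has $r$ vertices.

Cheng and Xu \cite{CX} later proved several polynomial lower bounds, including $g(n,C_4)=\Omega(n^{1/3})$. Janzer and Janzer \cite{JJ} extended this to $g(n,C_{2t})=\Omega(n^{1-2/(t+1)})$ for all $t\geq 2$. They also showed that a connected graph $H$ has a polynomial lower bound if and only if it has at least four edges and is not the triangle with a pendant edge. None of these lower bounds meets (\ref{LLL}). To our knowledge, the exponent of $g(n,H)$ has not been determined for any graph $H$ for which the growth is polynomial. The smallest such graph is $C_4$, where the known bounds are $\Omega(n^{1/3})$ and $O(n^{1/2})$.

We close this gap, along with the gaps for $K_4$, $K_5$, and several other graphs.

\begin{theorem}\label{Four}
Let $H$ be the star $K_{1,4}$ or any graph on four vertices which contains $C_4$. Then \[g(n,H)=\Theta(n^{1/3}).\] In particular, this holds for $C_4$ and $K_4$.
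\end{theorem}

\begin{theorem}\label{Five}
We have $g(n,K_{1,5})=\Theta(n^{1/2})$. Moreover, if $H$ is any graph on five vertices which contains $K_{2,3}$, then \[\Omega(n^{1/2})\leq g(n,H)\leq O(n^{1/2}\log n).\] In particular, $g(n,K_5)=n^{1/2+o(1)}$.
\end{theorem}

For comparison, the exponents given by (\ref{LLL}) for $K_4$, $K_{1,4}$, $K_5$, and $K_{1,5}$ are $1/2$, $3/5$, $3/5$, and $2/3$, respectively.

We will use two simple facts without further comment. The function $g(n,H)$ is nondecreasing in $n$, and $g(n,H')\leq g(n,H)$ whenever $H'$ is a spanning subgraph of $H$. For example, every $C_4$-free graph on four vertices is a spanning subgraph of the triangle with a pendant edge, for which $n^{o(1)}$ colors suffice \cite{JJ}. So Theorem~\ref{Four} finishes the problem for four vertices at the level of exponents.

\begin{corollary}
Let $H$ be a graph on four vertices. If $H$ contains $C_4$, then $g(n,H)=n^{1/3+o(1)}$. Otherwise, $g(n,H)=n^{o(1)}$.
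\end{corollary}

Our colorings are built in two steps. In Section~\ref{HeightSection}, we identify the vertices with binary strings and record the first position in which two strings differ. This information handles all but one configuration of four vertices and all but two configurations of five. In Sections~\ref{NormSection} and~\ref{SlopeSection}, we remove these configurations algebraically. The technique of combining a coloring by first differences with an algebraic coloring was used for the Erd\H{o}s-Gy\'arf\'as function by Mubayi \cite{Mubayi} and by Cameron and Heath \cite{CH55,CH}. First differences were also used for subpolynomial local rainbow colorings in \cite{JJ}. Section~\ref{LowerSection} contains the matching lower bounds.

\section{Heights}\label{HeightSection}

Let $m=\lceil \log_2 n\rceil$, so that $2^m<2n$. For the upper bounds, it is enough to work with the complete graph on the vertex set $V=\{0,1\}^m$.

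\subsection{The construction}

Write each $x\in V$ as $x=x_mx_{m-1}\cdots x_1$. For distinct $x,y\in V$, the \emph{height} of the pair is \[\ell(x,y)=\max\{t : x_t\neq y_t\},\] and we let $\ell(x,x)=0$. Note that if $\ell(x,y)\leq i$ and the last $i$ bits of $x$ and $y$ agree, then $x=y$.

Let $S\subseteq V$ have at least two vertices, and let $i$ be the greatest height of a pair in $S$. The $i^{th}$ bit divides $S$ into two nonempty parts, which we call the \emph{split} of $S$. Every pair with one vertex in each part has height $i$, and every pair inside a part has height less than $i$.

\begin{definition}
Let $v\in S\subseteq V$. The \emph{classes of $S$ seen from $v$} are the nonempty sets of the form $\{x\in S : \ell(v,x)=i\}$ for $i\geq 0$. We say that $v$ is \emph{clear} in $S$ if each of these classes has exactly one vertex.
\end{definition}

\subsection{Sets with no clear vertex}

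A \emph{square} is a set of four vertices which splits into two pairs.

\begin{lemma}\label{Shapes}
Every set of four vertices with no clear vertex is a square. Every set $S$ of five vertices with no clear vertex can be written as $S=\{a,b,c,d,e\}$ in one of the following ways.
\begin{itemize}
\item[(I)] $S$ splits into $\{e\}$ and $\{a,b,c,d\}$, and the latter splits into $\{a,c\}$ and $\{b,d\}$.
\item[(II)] $S$ splits into $\{a,c\}$ and $\{b,d,e\}$, and the latter splits into $\{b,d\}$ and $\{e\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that a set splits into $\{e\}$ and $T$. Then a vertex which is clear in $T$ is also clear in $T\cup\{e\}$, since it sees $e$ at a greater height than any vertex of $T$. It follows that every nonempty set of at most three vertices has a clear vertex. Hence a set of four vertices with no clear vertex must split into two pairs.

If a set of five vertices with no clear vertex splits into parts of sizes one and four, then the larger part has no clear vertex. So this part is a square, and we have (I). Otherwise the parts have sizes two and three, and we have (II).
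\end{proof}

\subsection{From labels to colorings}

Let $k_1,\ldots,k_m$ be positive integers. A \emph{labeling} with parameters $k_1,\ldots,k_m$ assigns to each ordered pair of distinct vertices $(v,x)$ an integer $h_v(x)$ with \[0\leq h_v(x)<k_i, \qquad \text{where } i=\ell(v,x).\]

\begin{definition}
A vertex $v$ \emph{confuses} a pair of distinct vertices $\{x,y\}$ if $\ell(v,x)=\ell(v,y)$ and $h_v(x)=h_v(y)$. A labeling is \emph{$t$-separating} if every set $S$ of $t$ vertices contains a vertex which confuses no pair in $S$.
\end{definition}

A vertex which is clear in $S$ confuses no pair in $S$, whatever the labeling.

\begin{lemma}\label{Labels}
Suppose that there is a $t$-separating labeling with parameters $k_1,\ldots,k_m$, and let $K=k_1+\cdots+k_m$. Then $g(n,K_{1,t})\leq 3K$. If $t=4$, then we also have $g(n,K_4)\leq 3K$.
\end{lemma}

\begin{proof}
For $\ell(v,x)=i\geq 1$, let \[h'_v(x)=k_1+\cdots+k_{i-1}+h_v(x).\] Then $0\leq h'_v(x)<K$. For distinct $x,y\neq v$, we have $h'_v(x)=h'_v(y)$ if and only if $v$ confuses $\{x,y\}$. Define \[f_v(vx)=(0,h'_v(x)), \qquad f_v(xy)=(1,h'_v(x)+h'_v(y)) \quad \text{for } x,y\neq v.\] Each $f_v$ uses at most $3K$ colors. Moreover, if two distinct adjacent edges $ux$ and $uy$ have the same color under $f_v$, then $v\notin\{x,y\}$ and $v$ confuses $\{x,y\}$.

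Given a copy of $K_{1,t}$, choose a leaf $v$ which confuses no pair of leaves. Any two edges of the star are adjacent, so the star is rainbow under $f_v$.

Now let $t=4$. Given a copy of $K_4$, choose one of its vertices $v$ which confuses no pair in it. Adjacent edges of the copy have different colors under $f_v$. Of any two disjoint edges, exactly one contains $v$, so their colors differ in the first coordinate.
\end{proof}

\section{Norm form coloring}\label{NormSection}

In this section, we prove the upper bounds in Theorem~\ref{Four} by giving a $4$-separating labeling.

\subsection{The construction}

For each $i=1,\ldots,m$, use Bertrand's Postulate to choose an odd prime $p_i$ with $2^{i/3}<p_i<4\cdot 2^{i/3}$. Fix an injection from $\{0,1\}^i$ to $\field_{p_i}^2\times\field_{p_i}$, and let $(w_i(x),z_i(x))$ denote the image of the last $i$ bits of $x$. Let $\nu_i$ be a nonsquare in $\field_{p_i}$, and define a bilinear form on $\field_{p_i}^2$ by \[B_i\big((s,t),(s',t')\big)=(ss'-\nu_i tt')+(st'-ts').\] For $\ell(v,x)=i\geq 1$, let \[h_v(x)=z_i(x)+B_i\big(w_i(v),w_i(x)\big),\] where we identify $\field_{p_i}$ with $\{0,\ldots,p_i-1\}$.

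\subsection{Number of colors}

This labeling has parameters $k_i=p_i$. Their sum is \[K<4\sum_{i=1}^m 2^{i/3}<20\cdot 2^{m/3}=O(n^{1/3}).\]

\subsection{Proof of the upper bounds in Theorem~\ref{Four}}

The form $B_i$ is the sum of a symmetric form and an alternating form, so using it in both orders gives two independent conditions.

\begin{lemma}\label{Norm}
Let $u,u'\in\field_{p_i}^2$. If $B_i(u,u')=B_i(u',u)=0$, then $u=0$ or $u'=0$.
\end{lemma}

\begin{proof}
Let $u=(s,t)$ and $u'=(s',t')$. Since $p_i$ is odd, adding and subtracting the two equations gives $ss'-\nu_i tt'=0$ and $st'-ts'=0$. Therefore, \[(s^2-\nu_i t^2)(s'^2-\nu_i t'^2)=(ss'-\nu_i tt')^2-\nu_i(st'-ts')^2=0.\] As $\nu_i$ is a nonsquare, $s^2-\nu_i t^2$ vanishes only when $s=t=0$, and similarly for the second factor.
\end{proof}

\begin{lemma}\label{FourSep}
The labeling above is $4$-separating.
\end{lemma}

\begin{proof}
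Suppose that each vertex of a four-vertex set $S$ confuses some pair in $S$. By Lemma~\ref{Shapes}, $S$ is a square. Let it split into $\{a,c\}$ and $\{b,d\}$ at height $i$, and drop the subscript $i$ from the notation.

The only pair in $S$ which $a$ or $c$ can confuse is $\{b,d\}$, so
\begin{align*}
z(b)-z(d)+B\big(w(a),w(b)-w(d)\big)&=0,\\
z(b)-z(d)+B\big(w(c),w(b)-w(d)\big)&=0.
\end{align*}
Let $u=w(a)-w(c)$ and $u'=w(b)-w(d)$. Subtracting gives $B(u,u')=0$. If $u'=0$, then the first equation gives $z(b)=z(d)$, and hence $b=d$. So $u'\neq 0$.

In the same way, $b$ and $d$ both confuse $\{a,c\}$, which gives $B(u',u)=0$ and $u\neq 0$. This contradicts Lemma~\ref{Norm}.
\end{proof}

By Lemmas~\ref{Labels} and~\ref{FourSep}, both $g(n,K_4)$ and $g(n,K_{1,4})$ are $O(n^{1/3})$. The same bound follows for every graph on four vertices.

\section{Slope coloring}\label{SlopeSection}

In this section, we prove the upper bounds in Theorem~\ref{Five}. A $5$-separating labeling is enough for the star. For $K_5$, we must also distinguish disjoint edges which both avoid the chosen vertex, so we define an edge-coloring as well.

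\subsection{The construction}

For each $i=1,\ldots,m$, we read the even and odd positions among the last $i$ bits of $x$ as two integers, \[s_i(x)=\sum_{1\leq t\leq i/2}x_{2t}\,2^{t-1}, \qquad z_i(x)=\sum_{1\leq t\leq (i+1)/2}x_{2t-1}\,2^{t-1}.\] Both are less than $2^{\lceil i/2\rceil}$, and together they determine the last $i$ bits of $x$. Choose a prime $q_i$ with \[2^{\lceil i/2\rceil+1}<q_i<2^{\lceil i/2\rceil+2},\] and note that $q_i\geq 5$. Let $[N]_i$ denote the least nonnegative residue of an integer $N$ modulo $q_i$. For $\ell(v,x)=i\geq 1$, define \[h_v(x)=z_i(x)+[s_i(v)s_i(x)]_i.\] The sum here is taken in the integers and is not reduced. We also set $h_v(v)=0$.

Next, let $xy$ be any edge, possibly containing $v$. Name its ends so that $i=\ell(v,x)$ is at least $j=\ell(v,y)$, and let \[\varphi_v(xy)=\begin{cases}\big(i,j,\,h_v(x)+h_v(y)\big) & \text{if } i=j,\\ \big(i,j,\,h_v(x)+2h_v(y)\big) & \text{if } i>j.\end{cases}\] We call $(i,j)$ the \emph{tag} of the edge and the last coordinate its \emph{value}.

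\subsection{Number of colors}

The labeling has parameters $k_i=2q_i<12\cdot 2^{i/2}$, whose sum is $O(n^{1/2})$. An edge with tag $(i,j)$ has a nonnegative value less than $36\cdot 2^{i/2}$, and there are $i+1$ choices of $j$ for each $i$. So the number of colors used by each $\varphi_v$ is \[O\left(\sum_{i=1}^m (i+1)2^{i/2}\right)=O(n^{1/2}\log n).\]

\subsection{Definitions and lemmas}

If we regard $(s_i(x),z_i(x))$ as a point in the plane over $\field_{q_i}$, then $v$ can confuse two points only when the line through them has slope $-s_i(v)$. The next lemma records the consequences that we need.

\begin{lemma}\label{Slope}
Suppose that $v$ confuses $\{x,y\}$, and let $i=\ell(v,x)$. Then
\begin{equation}\label{SlopeEq}
z_i(x)-z_i(y)\equiv -s_i(v)\big(s_i(x)-s_i(y)\big) \pmod{q_i},
\end{equation}
and $s_i(x)\neq s_i(y)$. If $v'$ also confuses $\{x,y\}$ and $\ell(v',x)=i$, then $s_i(v')=s_i(v)$.
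\end{lemma}

\begin{proof}
Reducing $h_v(x)=h_v(y)$ modulo $q_i$ gives (\ref{SlopeEq}). All values of $s_i$ and $z_i$ lie in $\{0,\ldots,q_i-1\}$, so two of them are congruent only if they are equal. If $s_i(x)=s_i(y)$, then (\ref{SlopeEq}) gives $z_i(x)=z_i(y)$. Since $\ell(x,y)\leq i$, this means that $x=y$, a contradiction. Hence $s_i(x)-s_i(y)$ is invertible modulo $q_i$, and (\ref{SlopeEq}) determines $s_i(v)$ from $x$ and $y$.
\end{proof}

\begin{definition}
A vertex $v\in S$ is \emph{simple} in $S$ if at most one class of $S$ seen from $v$ has more than one vertex, and no class has more than three.
\end{definition}

Every clear vertex is simple. In each of the configurations (I) and (II), the vertices $a,b,c,d$ are simple.

\begin{lemma}\label{Simple}
If $v$ is simple in $S$ and confuses no pair in $S$, then the clique on $S$ is rainbow under $\varphi_v$.
\end{lemma}

\begin{proof}
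Consider two distinct edges in $S$ with the same tag $(i,j)$. If $i=j$, then both lie inside a class with at most three vertices. If $i>j$, then both run between the same two classes, one of which is a single vertex. In either case, the edges have the form $ux$ and $uy$, where $x$ and $y$ lie in the same class. Their values differ by $h_v(x)-h_v(y)$ or by twice this number, which is nonzero because $v$ does not confuse $\{x,y\}$.
\end{proof}

It can happen that every simple vertex of a five-vertex set confuses a pair. We now show that this forces a rigid structure.

\begin{lemma}\label{Rigid}
Let $S$ be a set of five vertices in which every simple vertex confuses some pair in $S$. Then $S$ has the form (II). Moreover, if $i=\ell(a,b)$, then after possibly exchanging the names of $b$ and $d$, there is an integer $\Delta\not\equiv 0 \pmod{q_i}$ such that \[h_e(b)-h_e(d)=\Delta \qquad\text{and}\qquad h_e(a)-h_e(c)\equiv\Delta \pmod{q_i}.\]
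\end{lemma}

\begin{proof}
The set $S$ has no clear vertex, so it has the form (I) or (II) by Lemma~\ref{Shapes}. Let $i=\ell(a,b)$, and write $s$ and $z$ for $s_i$ and $z_i$. In both forms, the only pair which $b$ or $d$ can confuse is $\{a,c\}$. So they both confuse it, and Lemma~\ref{Slope} gives
\begin{equation}\label{Basic}
s(a)\neq s(c), \qquad s(b)=s(d).
\end{equation}
Since $s(b)=s(d)$, Lemma~\ref{Slope} also shows that $a$ and $c$ do not confuse $\{b,d\}$. In form (I), this is the only pair which $a$ could confuse. Therefore, $S$ has the form (II).

Each of $a$ and $c$ must now confuse $\{b,e\}$ or $\{d,e\}$. They cannot confuse the same pair, since $s(a)\neq s(c)$. So we may assume that $a$ confuses $\{b,e\}$ and $c$ confuses $\{d,e\}$. By (\ref{SlopeEq}) and (\ref{Basic}), we have the following congruences modulo $q_i$:
\begin{align*}
z(b)-z(e)&\equiv s(a)\big(s(e)-s(b)\big),\\
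z(d)-z(e)&\equiv s(c)\big(s(e)-s(b)\big),\\
z(a)-z(c)&\equiv -s(b)\big(s(a)-s(c)\big).
\end{align*}
Let $\Delta=z(b)-z(d)$. Since $b\neq d$ and $s(b)=s(d)$, we have $0<|\Delta|<q_i$. The first two congruences give \[\Delta\equiv\big(s(a)-s(c)\big)\big(s(e)-s(b)\big).\] As $\ell(e,a)=\ell(e,c)=i$, the third gives \[h_e(a)-h_e(c)\equiv z(a)-z(c)+s(e)\big(s(a)-s(c)\big)\equiv\big(s(a)-s(c)\big)\big(s(e)-s(b)\big)\equiv\Delta.\]

Finally, let $j=\ell(e,b)=\ell(e,d)$, so that $\ell(b,d)<j<i$. The equality $s_i(b)=s_i(d)$ says that $b$ and $d$ agree in every even position up to $i$, and hence $s_j(b)=s_j(d)$. They also agree in every position above $j$. Therefore, \[h_e(b)-h_e(d)=z_j(b)-z_j(d)=z_i(b)-z_i(d)=\Delta.\qedhere\]
\end{proof}

\subsection{Proof of the upper bounds in Theorem~\ref{Five}}

Let $S$ be any set of five vertices. We claim that some $v\in S$ confuses no pair in $S$ and that the clique on $S$ is rainbow under $\varphi_v$ for this $v$.

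If some simple vertex confuses no pair in $S$, then the claim follows from Lemma~\ref{Simple}. Otherwise, Lemma~\ref{Rigid} applies, and we take $v=e$. The classes seen from $e$ are $\{e\}$, $\{b,d\}$, and $\{a,c\}$, at heights $0$, $j$, and $i$. Since $\Delta\not\equiv 0\pmod{q_i}$, the vertex $e$ confuses neither $\{b,d\}$ nor $\{a,c\}$.

We check the ten edges according to their tags. The edges $ac$ and $bd$ are the only ones with tags $(i,i)$ and $(j,j)$, respectively. The edges $ea$ and $ec$ have tag $(i,0)$ and different values, and the edges $eb$ and $ed$ have tag $(j,0)$ and different values. The remaining edges $cd$, $ad$, $cb$, and $ab$ have tag $(i,j)$. After we subtract $h_e(c)+2h_e(d)$, their values are congruent to \[0,\quad \Delta,\quad 2\Delta,\quad 3\Delta \pmod{q_i}.\] These are distinct because $q_i\geq 5$ is prime. This proves the claim.

So the collection of colorings $\varphi_v$ is local for $K_5$, and $g(n,H)=O(n^{1/2}\log n)$ for every graph $H$ on five vertices. The labeling is also $5$-separating, so $g(n,K_{1,5})=O(n^{1/2})$ by Lemma~\ref{Labels}.

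\section{Lower bounds}\label{LowerSection}

The lower bound for $C_4$ is due to Cheng and Xu \cite{CX}, and polynomial lower bounds for stars are also known \cite{AB,CX}. We derive all of the bounds we need from one pigeonhole argument.

\begin{lemma}\label{Pigeonhole}
Let $X$ and $Y$ be disjoint sets with $|X|=2k$. Suppose that we are given a function $h_v:Y\to\{1,\ldots,k\}$ for each $v\in X$ and a function $h_v:X\to\{1,\ldots,k\}$ for each $v\in Y$. Assume that either $t=2$ and $|Y|>2k^3$, or $t=3$ and $|Y|>4k^2$. Then there are distinct $a,c\in X$ and a set $T\subseteq Y$ of size $t$ such that
\begin{enumerate}
\item $h_v(a)=h_v(c)$ for every $v\in T$;
\item neither $h_a$ nor $h_c$ is injective on $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $v\in Y$, the function $h_v$ is constant on at least $|X|-k=k$ of the $k(2k-1)$ pairs in $X$. So there is a pair $\{a,c\}\subseteq X$ for which the set \[W=\{v\in Y : h_v(a)=h_v(c)\}\] has more than $|Y|/(2k)$ elements.

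If $t=2$, then $|W|>k^2$. Hence two elements of $W$ agree under both $h_a$ and $h_c$, and they form the set $T$.

If $t=3$, then $|W|>2k$. At most $k$ elements of $W$ have a value of $h_a$ which is shared by no other element of $W$, and the same is true for $h_c$. So there are $e\in W$ and $b,d\in W\setminus\{e\}$ with $h_a(b)=h_a(e)$ and $h_c(d)=h_c(e)$. Possibly $b=d$, but $|W|\geq 3$, so we may let $T$ be any three-element subset of $W$ containing $b$, $d$, and $e$.
\end{proof}

\begin{corollary}\label{Lower}
If $n\geq 2k^3+2k+2$, then $g(n,K_{2,2})>k$ and $g(n,K_{1,4})>k$. If $n\geq 4k^2+2k+2$, then $g(n,K_{2,3})>k$ and $g(n,K_{1,5})>k$.
\end{corollary}

\begin{proof}
Let $t=2$ in the first case and $t=3$ in the second. Suppose that each vertex $v$ has an edge-coloring $f_v$ with colors from $\{1,\ldots,k\}$.

For $K_{2,t}$, let $X$ be any set of $2k$ vertices, let $Y$ be the set of remaining vertices, and let $h_v(x)=f_v(vx)$. Apply Lemma~\ref{Pigeonhole}. The copy of $K_{2,t}$ between $\{a,c\}$ and $T$ is not rainbow under the coloring of any of its vertices.

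For $K_{1,t+2}$, fix a vertex $u$. Since $n-1\geq 2k^2$, there is a set $X$ of $2k$ vertices whose edges to $u$ all have the same color under $f_u$. Let $Y$ be the set of vertices outside $X\cup\{u\}$, let $h_v(x)=f_v(ux)$, and apply Lemma~\ref{Pigeonhole}. The star with center $u$ and leaves $\{a,c\}\cup T$ is not rainbow under the coloring of any leaf. It is not rainbow under $f_u$ either, since $f_u(ua)=f_u(uc)$.
\end{proof}

Since $C_4=K_{2,2}$, Theorems~\ref{Four} and~\ref{Five} follow from Corollary~\ref{Lower} together with the upper bounds in Sections~\ref{NormSection} and~\ref{SlopeSection}.

\section{Conclusion}

These results settle the problem of Alon and Ben-Eliezer only for the graphs named in the introduction, and the problem for general $H$ remains open. For $K_5$, our bounds differ by a factor of $\log n$. This factor comes from recording the smaller of the two heights in each tag, and we do not know whether it is necessary.

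The first clique whose exponent is unknown is now $K_6$. It contains $K_{1,5}$ as a spanning subgraph, so Corollary~\ref{Lower} and (\ref{LLL}) give \[\Omega(n^{1/2})\leq g(n,K_6)\leq O(n^{2/3}).\] The new difficulty is a set which splits into two triples. In Lemma~\ref{Rigid}, two vertices are forced to confuse the same pair, and this determines the rest of the configuration. When both parts have three vertices, the six vertices may all confuse different pairs.

\end{document}
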